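# A Short Proof of the Equivalence of Markov Properties for Chain Mixed Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lauritzen and Sadeghi showed that the pairwise and global Markov properties of a maximal chain mixed graph are equivalent for compositional graphoids. We give a short, self-contained proof of this theorem. Separation is first expressed through an undirected augmented graph. Each implication then reduces to a single operation: adding one edge in one direction, and removing one terminal component in the other.

## 1. Introduction

A graph can specify conditional independence through one statement for each missing edge, or through all of its separations. For undirected graphs, Pearl and Paz [8] showed that these pairwise and global Markov properties agree in every graphoid; see also [4]. Sadeghi and Lauritzen [12] obtained a counterpart for maximal ribbonless graphs and compositional graphoids. Lauritzen and Sadeghi [6, Theorem 4] then treated maximal chain mixed graphs, a class from [11] that covers LWF chain graphs as well as maximal ancestral and summary graphs. Their theorem has recently been applied to causal models of equilibrium systems [14], and the relation between maximality and separation is studied further in [7].

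The proof in [6], which follows the plan of [12], is the simplest earlier proof known to us. It uses the compositional graphoid property of separation, a characterization of maximality by primitive inducing walks, and seven lemmas on walks, separators and marginal models. It concludes with three inductions: one on the number of nodes and two, in opposite directions, on the conditioning set. Here we prove the same theorem directly from the definitions, with four short lemmas and one minimal counterexample argument. No result from the literature is assumed.

Several of our tools are classical. Augmented graphs originate in moralization [2, 5] and were developed for mixed graphs in [9, 10], where [10] also uses them to study maximality. Eichler [1] described augmentation in terms of districts. Our Lemma 2 adapts the equivalences of separation criteria in [9, 10, 13] to chain mixed graphs, using walks as in [3, 13]. The use of intersection is that of [8]. Removing terminal components is a familiar device for chain graphs [2], and composition is used to restore a deleted conditioning node in [6, 12]. What we contribute is the extremal argument of Lemma 4, together with the short treatment of maximality in Lemma 3.

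Section 2 fixes the terminology for graphs. Section 3 introduces independence models and establishes the augmentation criterion. Maximality is treated in Section 4 and the theorem is proved in Section 5. Section 6 contains closing remarks.

## 2. Graph terminology

### 2.1. Graphs

A *graph* $G$ has a finite node set $V$ and edges of three types: *lines* $i - j$, *arrows* $i\to j$, and *arcs* $i\leftrightarrow j$. Multiple edges are permitted, but loops are not. We write $i\not\sim j$ if $i$ and $j$ are distinct and non-adjacent, and $G[D]$ for the subgraph induced by $D\subseteq V$.

A *walk* may repeat nodes and edges, whereas a *path* repeats no node. The *sections* of a walk are its maximal subwalks made of lines; a section may be a single node. A section is a *collider* if it is both preceded and followed on the walk by an edge with an arrowhead at the section. Every other section, including the endpoint sections, is a *non-collider*. Different occurrences of a node on a walk are treated separately.

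A walk is *anterior* if each of its edges is a line or an arrow pointing forwards; walks without edges qualify. We let $\mathrm{Ant}(A)$ be the set of nodes with an anterior walk to a node of $A$, and put $\mathrm{ant}(A)=\mathrm{Ant}(A)\setminus A$. A set $D$ is *anterior* if $\mathrm{Ant}(D)=D$. Every set of the form $\mathrm{Ant}(A)$ is anterior.

A *chain mixed graph* (CMG) is a graph without semi-directed cycles, that is, a graph in which

$$u\to v \quad\Longrightarrow\quad v\notin \mathrm{Ant}(u). \tag{1}$$

By a *component* we mean a connected component of the graph on $V$ formed by the lines alone. An anterior set $D$ is a union of components. Such a component is *terminal* in $D$ if no arrow leads from it to a node of $D$.

### 2.2. Augmented graphs

The *districts* of a set $D\subseteq V$ are the connected components of $G[D]$ after all arrows have been deleted. A node $u\in D$ *points to* a district $K$ if $u\to k$ or $u\leftrightarrow k$ for some $k\in K$. In the second case $u$ itself belongs to $K$.

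Two distinct nodes of $D$ are *linked in* $D$ if they are adjacent in $G$ or point to a common district of $D$. The *augmented graph* $D^a$ is the undirected graph on $D$ whose edges are the linked pairs. Two sets are *linked* if a node of one is linked to a node of the other. Nodes linked in $D$ remain linked in every superset of $D$.

For example, let $D$ be the node set of $i\to k - l\leftrightarrow m\leftarrow j$. The nodes pointing to the district $\{k,l,m\}$ are $i,j,l,m$. Thus $j$ is linked to $i$, but not to $k$.

**Lemma 1.** *Let $D$ be an anterior set in a CMG.*

(a) *Every node of $D$ lies in $\mathrm{Ant}(T)$ for some terminal component $T$ of $D$.*

(b) *If $T$ is terminal in $D$, then $D\setminus T$ is anterior.*

(c) *If $T$ is terminal in $D$, then any two distinct nodes of $D\setminus T$ that are linked to $T$ in $D$ are linked to each other in $D$.*

*Proof.* (a) Starting from the component of the node, follow arrows from component to component within $D$. By (1) no component is visited twice, so we end at a terminal one.

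(b) An anterior walk from $T$ to $D\setminus T$ would lie in $D$ and leave $T$ by an arrow, which is impossible.

(c) Let $K$ be the district of $D$ containing $T$. It suffices to show that a node $u\in D\setminus T$ linked to some $t\in T$ points to $K$. An edge between $u$ and $t$ is neither a line nor an arrow out of $t$, so if such an edge exists, $u$ points to $K$. Otherwise $u$ and $t$ point to a common district. As $t$ can only do so through an arc, that district contains $t$ and equals $K$. ∎

## 3. Graphical independence models

### 3.1. Independence models and compositional graphoids

An *independence model* $\mathcal J$ over $V$ is a set of triples $\langle A,B\mid C\rangle$ of disjoint subsets of $V$ that includes all triples with $A$ or $B$ empty. We say that a triple *holds* if it belongs to $\mathcal J$. The model is a *compositional graphoid* if the following rules are valid for all disjoint $A,B,B',C$.

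- *Symmetry:* $\langle A,B\mid C\rangle$ implies $\langle B,A\mid C\rangle$.
- *Decomposition:* $\langle A,B\cup B'\mid C\rangle$ implies $\langle A,B\mid C\rangle$.
- *Weak union:* $\langle A,B\cup B'\mid C\rangle$ implies $\langle A,B\mid C\cup B'\rangle$.
- *Contraction:* $\langle A,B\mid C\rangle$ and $\langle A,B'\mid C\cup B\rangle$ imply $\langle A,B\cup B'\mid C\rangle$.
- *Intersection:* $\langle A,B\mid C\cup B'\rangle$ and $\langle A,B'\mid C\cup B\rangle$ imply $\langle A,B\cup B'\mid C\rangle$.
- *Composition:* $\langle A,B\mid C\rangle$ and $\langle A,B'\mid C\rangle$ imply $\langle A,B\cup B'\mid C\rangle$.

### 3.2. Independence models induced by graphs

A walk is *connecting* given $C$ if each of its collider sections meets $C$ and each of its non-collider sections avoids $C$. For disjoint $A,B,C$ we write $A\perp B\mid C$ if no walk between $A$ and $B$ is connecting given $C$. These separations form the independence model $\mathcal J(G)$. A model $\mathcal J$ satisfies the *global Markov property* w.r.t. $G$ if $\mathcal J(G)\subseteq\mathcal J$.

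**Lemma 2.** *Let $A,B,C$ be disjoint sets of nodes of a graph, and let $D=\mathrm{Ant}(A\cup B\cup C)$. Then $A\perp B\mid C$ if and only if every path between $A$ and $B$ in $D^a$ meets $C$.*

*Proof.* ($\Leftarrow$) Suppose that $\omega$ is a connecting walk between $A$ and $B$ given $C$. Its endpoint sections and collider sections meet $A\cup B\cup C$, and so lie in $D$. Any other section is left by an outgoing arrow on at least one side. Continuing in that direction, $\omega$ is anterior until it reaches an endpoint section or a collider section. Hence all of $\omega$ lies in $D$.

Now erase the collider sections. The remaining nodes avoid $C$ and include the endpoints. Two consecutive remaining nodes are either consecutive on $\omega$, or enclose a run of collider sections joined by arcs. Such a run lies in one district of $D$, to which both nodes point. Thus consecutive remaining nodes are equal or linked, and $D^a$ has a path between $A$ and $B$ avoiding $C$.

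($\Rightarrow$) Suppose that $D^a$ has a path between $A$ and $B$ avoiding $C$. Replace each of its edges by an edge of $G$, or by a walk that enters a district with an arrowhead, follows lines and arcs in it, and leaves against an arrowhead. All inserted nodes lie on collider sections. We thus obtain a walk in $G[D]$ between $A$ and $B$ whose non-collider sections avoid $C$. Among all such walks, choose $\omega$ with the fewest collider sections avoiding $C$. We claim that there are none, so that $\omega$ is connecting.

Otherwise, let $x$ be a node on a collider section $\sigma$ that avoids $C$. Let $\pi$ be a shortest anterior walk from $x$ to $A\cup B\cup C$. It lies in $D$ and meets $A\cup B\cup C$ only at its last node $z$.

- If $z\in C$, insert at $x$ the walk $\pi$ followed by its reverse. The new section containing $z$ is a collider: it is an enlargement of $\sigma$ if $\pi$ has no arrow, and otherwise the last arrow of $\pi$ enters it from both sides. Every other new section avoids $C$ and is a non-collider, since an arrow of $\pi$ leaves it.
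- If $z\in A$, replace the part of $\omega$ between its endpoint in $A$ and $x$ by the reverse of $\pi$. Every new section avoids $C$ and is a non-collider, since it is an endpoint section or an arrow of $\pi$ leaves it. The case $z\in B$ is symmetric.

In each case the new walk has the required form and has fewer collider sections avoiding $C$, a contradiction. ∎

## 4. Maximality for graphs

As in [6], a graph $G$ is *maximal* if $\mathcal J(G)$ changes whenever an edge is added between two non-adjacent nodes.

**Lemma 3.** *If $i\not\sim j$ in a maximal CMG $G$, then $i\perp j\mid \mathrm{ant}(\{i,j\})$.*

*Proof.* Suppose not. By Lemma 2, $i$ and $j$ are linked in $D_0=\mathrm{Ant}(\{i,j\})$. Being non-adjacent, they point to a common district $K$ of $D_0$, through edges to $x\in K$ and $y\in K$ respectively.

If $i\to x$, then $x\notin\mathrm{Ant}(i)$ by (1), so $x\in\mathrm{Ant}(j)$. Likewise, if $j\to y$, then $y\in\mathrm{Ant}(i)$. The two edges cannot both be arrows, for then $x\in \mathrm{Ant}(j)\subseteq\mathrm{Ant}(y)\subseteq\mathrm{Ant}(i)$. By symmetry assume that $j\leftrightarrow y$, so that $j\in K$.

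Form $G'$ from $G$ by adding one edge:

- if the edge from $i$ to $x$ is an arc, add $i\leftrightarrow j$; here $i\in K$;
- if it is an arrow, add $i\to j$; here $i\in\mathrm{Ant}(j)$, and $j\notin\mathrm{Ant}(i)$ because $x\in\mathrm{Ant}(j)\setminus\mathrm{Ant}(i)$.

In both cases the operator $\mathrm{Ant}$ is unchanged and $G'$ is a CMG.

The graph $D^a$ is also unchanged for every anterior set $D$. This is clear unless $D$ contains both $i$ and $j$. If it does, then $D\supseteq D_0$, so $K$ lies in a district of $D$ to which $i$ and $j$ already point. The new edge is an arrow into this district or an arc within it. It therefore changes neither the districts nor the nodes pointing to them, and its endpoints were already linked.

Lemma 2 now gives $\mathcal J(G')=\mathcal J(G)$, contradicting maximality. ∎

## 5. Pairwise Markov properties for chain mixed graphs

### 5.1. The pairwise Markov property

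Following [6], an independence model $\mathcal J$ satisfies the *pairwise Markov property* w.r.t. a CMG $G$ if

$$\text{(P)}:\qquad i\not\sim j\quad\Longrightarrow\quad\langle i,j\mid\mathrm{ant}(\{i,j\})\rangle\in\mathcal J .$$

### 5.2. Equivalence of pairwise and global Markov properties

For disjoint $X,Y\subseteq D$ we abbreviate

$$[X,Y]_D=\langle X,Y\mid D\setminus(X\cup Y)\rangle .$$

In this notation, intersection says that $[X,Y]_D$ and $[X,Y']_D$ imply $[X,Y\cup Y']_D$ for disjoint $X,Y,Y'$. Repeated use of this and of symmetry shows that, in a compositional graphoid,

$$[X,Y]_D \text{ holds whenever } [x,y]_D \text{ holds for all } x\in X,\ y\in Y. \tag{2}$$

**Lemma 4.** *Let $\mathcal J$ be a compositional graphoid satisfying (P) w.r.t. a CMG. If $D$ is anterior and $X,Y\subseteq D$ are disjoint and not linked in $D$, then $[X,Y]_D$ holds.*

*Proof.* Let $D$ be a smallest anterior set for which the statement fails. By (2), it fails for a pair of single nodes. Among the failing pairs $X,Y$ in which each member is a single node or a terminal component of $D$, choose one with as many terminal components as possible.

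Suppose that every terminal component of $D$ meets $X\cup Y$. Each of $X$ and $Y$ lies within one component, so Lemma 1(a) gives $D=\mathrm{Ant}(\{x,y\})$ for all $x\in X$ and $y\in Y$. Since $x\not\sim y$, the statement $[x,y]_D$ is an instance of (P). Then $[X,Y]_D$ holds by (2), a contradiction.

Hence some terminal component $T$ is disjoint from $X\cup Y$. By Lemma 1(c), $T$ is not linked in $D$ to both $X$ and $Y$; by symmetry assume that it is not linked to $X$. Thus $X$ is linked to neither $Y$ nor $T$, in $D$ or in any subset of $D$. Put $R=D\setminus(X\cup Y\cup T)$. The set $D\setminus T$ is anterior by Lemma 1(b), so the minimality of $D$ gives

$$\langle X,Y\mid R\rangle\in\mathcal J. \tag{3}$$

There are two cases.

- If $Y$ is a terminal component, then $D\setminus Y$ is anterior too, and the minimality of $D$ gives $\langle X,T\mid R\rangle$. Combine this with (3) by *composition*.
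- If it is not, then the pair $X,T$ has more terminal components than the pair $X,Y$, so $[X,T]_D=\langle X,T\mid R\cup Y\rangle$ holds. Combine this with (3) by *contraction*.

In both cases we obtain $\langle X,Y\cup T\mid R\rangle$. Weak union yields $\langle X,Y\mid R\cup T\rangle=[X,Y]_D$, a contradiction. ∎

We can now prove the theorem of Lauritzen and Sadeghi.

**Theorem 1.** *For a maximal CMG $G$ and a compositional graphoid $\mathcal J$ over its node set, the pairwise Markov property (P) and the global Markov property w.r.t. $G$ are equivalent.*

*Proof.* The global property implies (P) by Lemma 3.

Conversely, assume (P), let $A\perp B\mid C$, and put $D=\mathrm{Ant}(A\cup B\cup C)$. Let $X$ be the set of nodes that can be reached from $A$ by paths in $D^a$ avoiding $C$, and let $Y=D\setminus(X\cup C)$. Then $A\subseteq X$, the sets $X$ and $Y$ are not linked in $D$, and $B\subseteq Y$ by Lemma 2. Lemma 4 gives $\langle X,Y\mid C\rangle\in\mathcal J$. Decomposition and symmetry give $\langle A,B\mid C\rangle\in\mathcal J$. ∎

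## 6. Summary and conclusion

Both halves of the theorem have been derived from the augmented graph. If a pairwise statement is not a separation, an edge can be added without affecting any anterior set or its augmented graph. In the other direction, (P) concerns the sets $\mathrm{Ant}(\{i,j\})$, and Lemma 4 extends it to all anterior sets by restoring one terminal component at a time.

Stating Lemma 4 for arbitrary anterior sets also avoids a delicate step in Part I of the proof in [6]. That part assumes the conditioning set to be anterior to the separated pair. However, its induction hypothesis is applied to $i\perp h\mid\{j\}\cup C$, where $j$ need not lie in $\mathrm{ant}(\{i,h\})$, as when $h\to j$ and $i$ is isolated.

Maximality enters only through Lemma 3, and Lemma 4 uses (P) only for pairs $x,y$ that are not linked in $\mathrm{Ant}(\{x,y\})$. By Lemma 2, these are exactly the pairs whose pairwise statement is a separation. For an arbitrary CMG, the same proof therefore shows that a compositional graphoid satisfies the global Markov property if and only if it contains the pairwise statements for these pairs. A version of the theorem for non-maximal graphs also appears in [14].
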